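\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sy}{\mathrm s}
\newcommand{\re}{\mathrm r}

\begin{document}
\title{Entropy decay to equilibrium for the Kac evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kac master equation for a system of $M$ particles coupled to a reservoir of $N\ge M$ particles. The entropy of the system relative to the thermal state is known to drop exponentially fast to at most the fraction $M/(N+M)$ of its initial value. We show that the entropy relative to the true equilibrium decays exponentially to zero, at a rate independent of $M$, $N$ and the initial condition. For the standard Kac model with uniform angles, the bound is $10Me^{-t/2}$ times the initial entropy. The rate $1/2$ is optimal, and at this rate so is the power of $M$. We also locate the time at which the level $M/(N+M)$ is left. Finally, we extend the estimate relative to the thermal state to all Maxwellian collision kernels in three dimensions, including true Maxwellian molecules.
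\end{abstract}
\maketitle

\section{\bf Introduction}

Kac's master equation \cite{Kac} describes $n$ particles that exchange energy in random pair collisions. Its spectral gap is of order one \cite{Jan,CCL}, but the entropy, which is the natural quantity for a large system, is harder to control. Villani \cite{Vil03} bounded the ratio of entropy production to entropy from below by $2/(n-1)$. Einav \cite{Ein} showed that this order is essentially correct, and Gao, Wang and Xia \cite{GWX} proved that the constant is exact. Relaxation rates that are uniform in $n$, but polynomial in time, were obtained for chaotic data by Mischler and Mouhot \cite{MM}.

Bonetto, Geisinger, Loss and Ried \cite{BGLR} considered a system in contact with a finite reservoir. Put $n=M+N$ and write $z=(v,w)\in\R^M\times\R^N$ for the velocities. The distribution evolves as $F_t=e^{t\cL}F_0$, where
\begin{equation}\label{model}
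\cL=\sum_{i<j}c_{ij}(R_{ij}-I),\qquad
c_{ij}=\begin{cases}\lambda_S/(M-1),& i<j\le M,\\ \mu/N,& i\le M<j,\\ \lambda_R/(N-1),& M<i<j.\end{cases}
\end{equation}
Here $R_{ij}F=\int\rho(\theta)\,F\circ r_{ij}(\theta)^{-1}\dd\theta$, and $r_{ij}(\theta)$ is the rotation by $\theta$ in the $(z_i,z_j)$ plane. Throughout, $\rho$ is a continuous probability density on the circle with
\begin{equation}\label{rho}
\int\rho(\theta)\sin\theta\cos\theta\dd\theta=0 .
\end{equation}
This includes all the densities allowed in the main theorem of \cite{BGLR}. We set
\[
\tau=\int\rho(\theta)\sin^2\theta\dd\theta,\qquad \mu_\rho=\mu\tau,\qquad \nu=\mu_\rho\,\frac nN .
\]
Let $f_t$ be the marginal of $F_t$ in $v$. We write $H(\cdot|\cdot)$ for relative entropy, $\Gamma$ for the standard Gaussian in any dimension, and $S(f)=H(f|\Gamma)$. If the reservoir is initially thermal,
\begin{equation}\label{init}
F_0(v,w)=f_0(v)\Gamma(w),
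\end{equation}
then the main theorem of \cite{BGLR} states that
\begin{equation}\label{old}
S(f_t)\le\Big[\frac Mn+\frac Nn\,e^{-\nu t}\Big]S(f_0).
\end{equation}

The bracket in \eqref{old} cannot be lowered. If $f_0$ is a Maxwellian of temperature $T$, the excess energy of the system at time $t$ is exactly the bracket times its initial value. Since Maxwellians minimize $S$ at given energy, $S(f_t)/S(f_0)$ tends to the bracket as $T\to\infty$.

The term $M/n$ cannot be avoided because $f_t$ does not converge to $\Gamma$. It converges to the marginal $f_\infty$ of the spherical average $F_\infty$ of $F_0$. Whether $H(f_t|f_\infty)$ decays exponentially was left open in \cite{BGLR}, where it was suggested that the rate would probably depend on the initial condition.

Bonetto, Han and Loss \cite{BHL} gave a short proof of \eqref{old} through the Fisher information, a method that Hauger \cite{Hau} extended to higher dimensions. They also treated the model on a fixed energy sphere. There the entropy does tend to zero, but their bound still levels off at a value of order $M/N$. They suspected that decay at the rate $\mu$ might fail for large times, and asked for the complete picture.

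For equal collision rates and uniform angles, Pillai and Smith \cite{PS} proved mixing in total variation in time $O(\log n)$. By a standard comparison of contraction coefficients, this implies that the entropy contracts on the same time scale, with a prefactor depending on $n$. The cutoff in total variation from a coordinate vector was found by Jain and Mizgerd \cite{JM}, and a Wasserstein cutoff for the energies by Caputo, Quattropani and Sau \cite{CQS}.

\section{\bf Results}

Put $\lambda_-=\min\{\lambda_R,\mu\}$, $\lambda_+=\max\{\lambda_S,\lambda_R,\mu\}$ and $\kappa=\int\rho(\theta)\sin^22\theta\dd\theta$. Let $\delta\in(0,1]$ be the constant of Lemma \ref{circle} below. It depends only on $\rho$, and one may take $\delta=2\pi\min\rho$ if this is positive.

\begin{theorem}\label{main}
Let $N\ge\max\{M,2\}$, $\lambda_S\ge0$ and $\lambda_R,\mu>0$, and set $c=10^{-4}\delta\kappa\lambda_-^2/\lambda_+$. For every probability density $F_0$ on $\R^n$ and all $t\ge0$,
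\begin{align}
H(f_t|f_\infty)&\le2\Big[e^{-\nu t}+\min\Big\{\frac Mn,\,Me^{-ct}\Big\}\Big]H(F_0|F_\infty),\label{main1}\\
H(F_t|F_\infty)&\le n\,e^{-ct}\,H(F_0|F_\infty).\label{main2}
\end{align}
In particular, for the initial condition \eqref{init},
\begin{equation}\label{main3}
H(f_t|f_\infty)\le4Me^{-ct}S(f_0).
\end{equation}
\end{theorem}

\begin{remark}\rm
1. The bound \eqref{main3} does not depend on the size of the reservoir. It follows from \eqref{main1}, because $c\le\nu$ and $S(f_0)=H(F_0|F_\infty)+H(F_\infty|\Gamma)$.

2. If $M\le n^{1-\varepsilon}$, the minimum in \eqref{main1} is at most $e^{-\varepsilon ct}$. Then $H(f_t|f_\infty)\le4e^{-\varepsilon ct}S(f_0)$, with no dependence on the particle numbers at all. Theorem \ref{sharp}(b) shows that no such bound holds when $M$ is proportional to $n$.

3. Unlike \eqref{old}, the theorem needs collisions inside the reservoir. It is false for $\lambda_R=0$; see Remark \ref{noR}.

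4. The proof works on each energy sphere separately, so it also applies in the setting of \cite{BHL}.
\end{remark}

By the \emph{standard model} we mean the case $c_{ij}=2/(n-1)$ and $\rho=1/(2\pi)$. Here $\nu=n/(n-1)$, and we obtain the optimal rate.

\begin{theorem}\label{standard}
For the standard model, all $1\le M<n$ and every $F_0$,
\begin{align*}
H(f_t|f_\infty)&\le10M\,e^{-t/2}H(F_0|F_\infty),\\
H(F_t|F_\infty)&\le2n\,e^{-t/2}H(F_0|F_\infty).
\end{align*}
\end{theorem}

To state in what sense this is optimal, define for the standard model
\[
C_{M,n}(t)=\sup_{f_0}\frac{H(f_t|f_\infty)}{S(f_0)},\qquad
C_n(t)=\sup_{F_0}\frac{H(F_t|F_\infty)}{H(F_0|F_\infty)},
\]
where the first supremum is over initial conditions of the form \eqref{init}.

\begin{theorem}\label{sharp}
{\rm(a)} Let $t_n=\log n/(3\log2-\frac74)$. There is an absolute constant $c'>0$ such that, for all large $n$ and all $1\le M<n$,
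\[
C_{M,n}(t_n)\ge c'M\,t_n^{-3/2}e^{-t_n/2},\qquad C_n(t_n)\ge c'n\,t_n^{-3/2}e^{-t_n/2}.
\]
{\rm(b)} Let $t=s\log n/(4\log2-2)$ with $s>0$ fixed, and let $n\to\infty$. Uniformly in $1\le M<n$,
\begin{align*}
&C_n(t)\to1\quad\text{and}\quad\liminf\tfrac nM\,C_{M,n}(t)\ge1&&\text{if }s<1,\\
&C_n(t)\to0\quad\text{and}\quad\tfrac nM\,C_{M,n}(t)\to0&&\text{if }s>1.
\end{align*}
\end{theorem}

Thus, even for $M=1$, no estimate of the form \eqref{main3} that is uniform in $N$ has a rate larger than $1/2$. In particular, the rate in \eqref{old} is lost at large times, which confirms the suspicion in \cite{BHL}. By part (b), the level $M/n$ persists, even relative to equilibrium, until the time $\log n/(4\log2-2)$, and then disappears.

In Section \ref{sec:3d} we also prove \eqref{old} for true Maxwellian molecules, another question raised in \cite{BGLR}. We do not determine the optimal rate for general $\rho$ and general collision rates. We also do not treat hard spheres, or the entropy relative to equilibrium in three dimensions.

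The passage from information to entropy along a commuting heat flow is taken from \cite{Vil03,BHL}. A collision dissipates little information when the colliding particles carry much energy. The main step is therefore to show that the information cannot remain on such particles for long. For the standard model we use the infinitesimal form of Hauray's coupling \cite{Hauray}, a reduction to two-point data in the spirit of \cite{OP}, and a new Lyapunov function for the dual averaging process that appears in \cite{JM}. The tracer in Section \ref{sec:opt}, and the time scale in Theorem \ref{sharp}(b), come from the pile dynamics of \cite{CQS}.

The paper is organized as follows. Section \ref{sec:inf} reduces the entropy estimates to an estimate of the information. Theorems \ref{main}, \ref{standard} and \ref{sharp} are proved in Sections \ref{sec:gen}, \ref{sec:std} and \ref{sec:opt}. Section \ref{sec:3d} treats three-dimensional collisions, and the appendix contains a lemma on the circle.

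\section{\bf The weighted information}\label{sec:inf}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^n$. A \emph{weight} is a function $A(z,\xi)$ of a point $z$ of the sphere and a tangent vector $\xi\perp z$, which is a quadratic form in $\xi$ with bounded measurable coefficients. For smooth $h>0$, put
\[
\cI_A(h)=\int\frac{A(z,\nabla h)}{h}\dd\sigma .
\]
The information is $\cI=\cI_G$, where $G=|\xi|^2$. Define
\[
R_{ij}^*A(z,\xi)=\int\rho(\theta)A\big(r_{ij}(\theta)z,r_{ij}(\theta)\xi\big)\dd\theta,\qquad \cL^*=\sum_{i<j}c_{ij}(R_{ij}^*-I).
\]
If $A\ge0$, then $\cI_A$ is convex. Jensen's inequality and a change of variables give
\begin{equation}\label{jensen}
\cI_A(R_{ij}h)\le\cI_{R_{ij}^*A}(h).
\end{equation}
Hence, for $h_t=e^{t\cL}h$, convexity yields
\begin{equation}\label{drift}
\frac{\dd}{\dd t}\cI_A(h_t)\le\sum_{i<j}c_{ij}\big[\cI_A(R_{ij}h_t)-\cI_A(h_t)\big]\le\cI_{\cL^*A}(h_t).
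\end{equation}

We use the notation
\[
e_i=z_i^2,\qquad \ell_{ij}=z_i\xi_j-z_j\xi_i,\qquad a_i=\sum_j\ell_{ij}^2=\xi_i^2+e_iG .
\]
Thus $\sum e_i=1$, $\sum_{i<j}\ell_{ij}^2=G$ and $\sum a_i=2G$. The subscripts $\sy$ and $\re$ denote sums over the system and over the reservoir, as in $e_\sy=\sum_{i\le M}e_i$. The weight $G$ is invariant under rotations. By \eqref{rho},
\begin{equation}\label{exchange}
R_{ij}^*e_i=e_i+\tau(e_j-e_i),\qquad R_{ij}^*a_i=a_i+\tau(a_j-a_i),
\end{equation}
and likewise with $i$ and $j$ exchanged. Summing over pairs, we find
\begin{equation}\label{system}
\cL^*(e_\sy G)=-\nu e_\sy G+\nu\frac MnG,\qquad \cL^*a_\sy=-\nu a_\sy+2\nu\frac MnG .
\end{equation}

Let $\Theta(t)$ be the best constant in the inequality $\cI(e^{t\cL}h)\le\Theta(t)\cI(h)$. By \eqref{drift}, $\Theta$ is nonincreasing and $\Theta\le1$.

\begin{proposition}\label{reduction}
For all $M,N\ge1$ and every $F_0$,
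\begin{align*}
H(F_t|F_\infty)&\le\Theta(t)\,H(F_0|F_\infty),\\
H(f_t|f_\infty)&\le2\Big[e^{-\nu t}+\frac Mn\int_0^t\nu e^{-\nu(t-s)}\Theta(s)\dd s\Big]H(F_0|F_\infty).
\end{align*}
\end{proposition}

\begin{proof}
Let $\Pi$ denote the average over the orthogonal group acting on $w$. For $\xi=\nabla\Pi h$ we have $\ell_{jk}=0$ whenever $j,k>M$, and so $G\le a_\sy$. The weight $a_\sy$ is invariant under this group. Hence
\[
\cI(\Pi h_t)\le\cI_{a_\sy}(\Pi h_t)\le\cI_{a_\sy}(h_t).
\]
By \eqref{drift}, \eqref{system} and $a_\sy\le2G$, the right side is at most $B(t)\cI(h)$. Here $B(t)$ is the coefficient in the second asserted inequality.

The heat semigroup $e^{s\Delta}$ of the sphere commutes with $e^{t\cL}$ and with $\Pi$. For every probability density $h$ on the sphere,
\[
\operatorname{Ent}(h):=\int h\log h\dd\sigma=\int_0^\infty\cI(e^{s\Delta}h)\dd s .
\]
Applying the information bounds to $e^{s\Delta}h$ and integrating in $s$ gives
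\[
\operatorname{Ent}(h_t)\le\Theta(t)\operatorname{Ent}(h),\qquad \operatorname{Ent}(\Pi h_t)\le B(t)\operatorname{Ent}(h).
\]

Finally, let $\varpi$ be the law of $|z|$, which is conserved, and put $h^r_t(z)=F_t(rz)/F_\infty(rz)$. Then $H(F_t|F_\infty)=\int\operatorname{Ent}(h_t^r)\,\varpi(\mathrm dr)$. Since $\Pi$ is the conditional expectation given $v$, joint convexity of the relative entropy gives $H(f_t|f_\infty)\le\int\operatorname{Ent}(\Pi h_t^r)\,\varpi(\mathrm dr)$.
\end{proof}

\section{\bf The Lyapunov functional. Proof of Theorem \ref{main}}\label{sec:gen}

The dissipation comes from the following lemma, which is proved in the appendix.

\begin{lemma}\label{circle}
Let $J(h)=\int h'^2/h$ for functions on the circle. There is $\delta\in(0,1]$, depending only on $\rho$, such that $J(\rho*h)\le(1-\delta)J(h)$ for all smooth $h>0$.
\end{lemma}

Put $D_{ij}=\ell_{ij}^2/(e_i+e_j)$. This is the square of the component of $\xi$ along the circle traced out by $r_{ij}(\theta)z$. Both $D_{ij}$ and $G-D_{ij}$ are nonnegative and invariant under $r_{ij}(\theta)$. We apply \eqref{jensen} to $G-D_{ij}$, and Lemma \ref{circle} on each circle to $D_{ij}$. This gives
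\begin{equation}\label{diss}
\cI(R_{ij}h)\le\cI(h)-\delta\,\cI_{D_{ij}}(h).
\end{equation}
The denominators $e_i+e_j$ will be controlled by the weight
\[
W=\sum_ie_ia_i=\sum_{i<j}(e_i+e_j)\ell_{ij}^2 .
\]

\begin{lemma}\label{povzner}
With $p=e_ia_i+e_ja_j$ and $p'=e_ia_j+e_ja_i$,
\[
R_{ij}^*W-W\le-\frac\kappa4\,p+6p'.
\]
\end{lemma}

\begin{proof}
Let $x_i=(\xi_i,z_i|\xi|)\in\R^2$, so that $a_i=|x_i|^2$. Only $p$ changes in the collision. We have
\[
2p=(e_i+e_j)(a_i+a_j)+(e_i-e_j)(a_i-a_j),
\]
and the first product is invariant. For a suitable orientation of $\theta$, the factors of the second product become
\[
(e_i-e_j)\cos2\theta+2z_iz_j\sin2\theta,\qquad (a_i-a_j)\cos2\theta+2x_i\cdot x_j\sin2\theta .
\]
So $p$ changes by
\[
\sin^22\theta\,\Big[\frac{p'-p}2+2z_iz_j\,x_i\cdot x_j\Big]+B\sin2\theta\cos2\theta,
\]
where $B=(e_i-e_j)\,x_i\cdot x_j+z_iz_j(a_i-a_j)$. Now $2|z_iz_j\,x_i\cdot x_j|\le p'$, and
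\[
|B|\le\big(\sqrt{e_ia_i}+\sqrt{e_ja_j}\big)\big(\sqrt{e_ia_j}+\sqrt{e_ja_i}\big)\le2\sqrt{pp'} .
\]
Also $|\int\rho\sin2\theta\cos2\theta\dd\theta|\le\sqrt\kappa$. The mean change is therefore at most $-\frac\kappa2p+\frac32p'+2\sqrt{\kappa pp'}$. We conclude with $2\sqrt{\kappa pp'}\le\frac\kappa4p+4p'$.
\end{proof}

Set $c_1=\kappa\lambda_-/4$ and $C_1=72\lambda_+$. Since $\kappa\le4\tau$, we have $c_1\le\mu_\rho\le\nu$. We write $\sum'$ for a sum over the pairs $i<j$ with $j>M$. For these pairs, $N\ge\max\{M,2\}$ implies
\[
\lambda_-/n\le c_{ij}\le4\lambda_+/n .
\]

\begin{lemma}\label{weight}
There is a weight $V$ with $W\le V\le2G$ and
\[
\cL^*V\le-c_1V+\frac{C_1}n\,G .
\]
\end{lemma}

\begin{proof}
Every particle takes part in the collisions of $\sum'$ at total rate at least $\lambda_-$. By Lemma \ref{povzner}, these collisions contribute at most $-c_1W+48\lambda_+G/n$ to $\cL^*W$. If $M=1$, we may take $V=W$.

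For $M\ge2$, put
\[
X=\sum_{i\ne k\le M}e_ia_k,\qquad V=W+\beta X,\qquad \beta=\min\Big\{1,\frac{6\lambda_S}{\mu_\rho(M-1)}\Big\}.
\]
Then $V\le\sum_{i,k}e_ia_k=2G$. Collisions within the system conserve $W+X$. By Lemma \ref{povzner}, their contribution to $\cL^*V$ is thus at most
\[
(1-\beta)\frac{6\lambda_S}{M-1}X\le\mu_\rho\beta X .
\]
Collisions within the reservoir conserve $X$. By \eqref{exchange}, the collisions between system and reservoir contribute to $\cL^*(\beta X)$ the amount
\[
-2\mu_\rho\beta X+\beta\mu_\rho\frac{M-1}N(e_\re a_\sy+e_\sy a_\re)\le-2\mu_\rho\beta X+\frac{24\lambda_+}nG .
\]
Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g=\cI(h_t)$, $u=\cI_{e_\sy G}(h_t)$ and $x=n\,\cI_V(h_t)$. By \eqref{drift}, \eqref{system}, Lemma \ref{weight} and $M/n\le1/2$,
\begin{equation}\label{ode1}
\dot u\le-\nu u+\frac\nu2g,\qquad \dot x\le-c_1x+C_1g .
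\end{equation}

Set $b=8C_1/c_1\ge2304$. We have $\sum_{i<j\le M}\ell_{ij}^2\le e_\sy G$, and $1/y\ge2/b-y/b^2$ for all $y>0$. Taking $y=n(e_i+e_j)$, we obtain
\[
\frac1n{\sum}'D_{ij}\ge\frac2b(1-e_\sy)G-\frac n{b^2}V .
\]
Put $c_0=\delta\lambda_-/(4b)$, so that $c\le c_0\le c_1/2304$. By \eqref{drift} and \eqref{diss},
\begin{equation}\label{ode2}
\dot g\le-8c_0(g-u)+\frac{4c_0}b\,x .
\end{equation}

Consider the functional
\[
\mathcal E=g+\frac{12c_0}\nu\,u+\frac{8c_0}{bc_1}\,x .
\]
From \eqref{ode1} and \eqref{ode2} we get
\[
\dot{\mathcal E}\le-c_0g-4c_0u-\frac{4c_0}bx\le-c_0\mathcal E .
\]
Since $u\le g$, $x\le2ng$ and $n\ge3$,
\[
g\le\mathcal E\le\Big(1+\frac{12}{2304}+\frac{16n}{2304^2}\Big)g\le\frac n2\,g .
\]
Hence $\Theta(t)\le\min\{1,\frac n2e^{-ct}\}$. We insert this in Proposition \ref{reduction} and use $\nu/(\nu-c)\le2$.
\end{proof}

\section{\bf The standard model. Proof of Theorem \ref{standard}}\label{sec:std}

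Let $U=\cos^2\theta$ with $\theta$ uniform, so that $U$ has the law $\mathrm{Beta}(\frac12,\frac12)$. To a collision of $j$ and $k$ we associate the stochastic matrix $T$ that acts on row vectors by
\[
(y_j,y_k)\mapsto\big(U(y_j+y_k),\,(1-U)(y_j+y_k)\big)
\]
and leaves the other entries unchanged. Let each pair collide at rate $2/(n-1)$, with independent $U$'s. Let $K_t=T_1T_2\cdots$ be the product over the collisions up to time $t$. Define
\[
\Xi(t)=\E\sum_i\Big(\sqrt{K_t(j,i)}-\sqrt{K_t(k,i)}\Big)^2,\qquad j\ne k .
\]
By symmetry, this does not depend on $j$ and $k$.

\begin{lemma}\label{hellinger}
$\Theta(t)\le\Xi(t)$.
\end{lemma}

\begin{proof}
For uniform angles, $R_{jk}h$ is invariant under $r_{jk}(\theta)$. So the pair of components $(\xi_j,\xi_k)$ of its gradient is parallel to $(z_j,z_k)$. Therefore \eqref{jensen} remains true if, in the definition of $R^*_{jk}$, we project $(\xi_j,\xi_k)$ onto $(z_j,z_k)$ before rotating.

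In the variables $e_i=z_i^2$ and $\zeta_i=z_i\xi_i$, projection followed by rotation is the map $(e,\zeta)\mapsto(eT,\zeta T)$. For almost every $z$ all the $e_i$ are positive, and
\[
G=\chi(e,\zeta):=\sum_i\zeta_i^2/e_i,\qquad \sum_i\zeta_i=0 .
\]
We expand $e^{t\cL}$ as a Poisson average of products of the $R_{jk}$, use convexity, and iterate the modified form of \eqref{jensen}. This gives
\[
\cI(h_t)\le\int\frac{\E\,\chi(eK_t,\zeta K_t)}h\dd\sigma,\qquad\text{where }\xi=\nabla h .
\]
It remains to show that $\E\,\chi(eK_t,\zeta K_t)\le\Xi(t)\chi(e,\zeta)$.

We may assume $\zeta\ne0$. Put $u_j=|\zeta_j|/e_j$. For the pairs with $\zeta_j>0>\zeta_k$, put $p_{jk}=\zeta_j|\zeta_k|/\sum_l\zeta_l^+$. Summing over these pairs, we have for every $x\in[0,\infty)^n$
\begin{gather*}
\chi(e,\zeta)=\sum p_{jk}(u_j+u_k),\qquad \zeta\cdot x=\sum p_{jk}(x_j-x_k),\\
e\cdot x\ge\sum p_{jk}\Big(\frac{x_j}{u_j}+\frac{x_k}{u_k}\Big)\ge\sum p_{jk}\frac{(\sqrt{x_j}+\sqrt{x_k})^2}{u_j+u_k}.
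\end{gather*}
By Schwarz's inequality,
\[
\frac{(\zeta\cdot x)^2}{e\cdot x}\le\sum p_{jk}(u_j+u_k)\big(\sqrt{x_j}-\sqrt{x_k}\big)^2 .
\]
We apply this to each column of $K_t$, sum over the columns, and take expectations.
\end{proof}

By time reversal, the $i$-th column of $K_t$ has the law of $x(t)$, where $x(\cdot)$ is the following Markov process. It starts at the $i$-th unit vector, and a collision replaces both $x_j$ and $x_k$ by $Ux_j+(1-U)x_k$. Let $\mathcal A$ be its generator. For nonzero $x\in[0,\infty)^n$ with mean $\bar x$, put
\[
\Phi(x)=\frac{|x|_2^2}{|x|_1}-\frac{|x|_1}n=\frac1{n\bar x}\sum_j(x_j-\bar x)^2 .
\]

\begin{lemma}\label{dual}
$\mathcal A\Phi\le-\frac12\Phi$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $|x|_1=1$. Put $q=|x|_2^2$. For a given pair, put $s=x_j+x_k$, $d=x_j-x_k$ and $\beta=\sqrt{1-d^2}$. After the collision, $r:=|x'|_1=1+d\cos2\theta$ and $x_j'=x_k'=(r-1+s)/2$. Hence
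\[
\frac{|x'|_2^2}{r}=\frac r2-1+s+\frac{q-s+\beta^2/2}{r}.
\]

Suppose first that $x$ is not a unit vector, so that $|d|<1$ for all pairs. Then $\E r=1$ and $\E(1/r)=1/\beta$. With $\psi(d)=(1-d^2)^{-1/2}-1$, we obtain
\begin{equation}\label{pair}
\E\Phi(x')-\Phi(x)=-\frac{1-\beta}2-(s-q)\psi(d)\le-\frac{d^2}4-(s-q)\psi(d).
\end{equation}

We claim that the sum of $(s-q)\psi(d)$ over all pairs is nonnegative. Twice this sum equals
\[
\sum_{j,k,l}\psi(x_j-x_k)\,x_l\,(x_j+x_k-x_l).
\]
After symmetrizing in $j,k,l$, it suffices to prove the following inequality of Schur type for $1>a\ge b\ge c\ge0$:
\[
c(a+b-c)\psi(a-b)+b(a+c-b)\psi(a-c)+a(b+c-a)\psi(b-c)\ge0 .
\]
The first term is nonnegative, and we may assume $a>0$. The function $\psi$ is convex and increasing on $[0,1)$ with $\psi(0)=0$, and $b-c\le\frac ba(a-c)$. So $b\psi(a-c)\ge a\psi(b-c)$, and the last two terms add up to at least $2ac\,\psi(b-c)\ge0$. This proves the claim.

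If $x$ is a unit vector, the pairs with $d=0$ contribute nothing. For the other pairs $q-s+\beta^2/2=0$, and the mean change of $\Phi$ is $-\frac12\le-d^2/4$.

In both cases,
\[
\mathcal A\Phi\le-\frac2{n-1}\sum_{j<k}\frac{(x_j-x_k)^2}4=-\frac n{2(n-1)}\,\Phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
Lemma \ref{dual} gives $\E\Phi(x(t))\le\frac{n-1}ne^{-t/2}$. Moreover,
\[
\sum_{j,k}\big(\sqrt{x_j}-\sqrt{x_k}\big)^2\le2n\sum_j\big(\sqrt{x_j}-\sqrt{\bar x}\big)^2\le2n^2\Phi(x).
\]
Summing over the $n$ columns of $K_t$, we find $n(n-1)\Xi(t)\le2n^3\,\E\Phi(x(t))$. Thus
\[
\Theta(t)\le\Xi(t)\le2ne^{-t/2}.
\]
Since $\nu\ge1$, the second coefficient in Proposition \ref{reduction} is at most $2e^{-t}+8Me^{-t/2}\le10Me^{-t/2}$.
\end{proof}

\section{\bf Optimality. Proof of Theorem \ref{sharp}}\label{sec:opt}

Let $m_t$ be the first row of $K_t$. It has the law of the vector of energies at time $t$, when particle $1$ initially carries one unit of energy and the others none. Put
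\[
P_M(t,\epsilon)=\E\sum_{i\le M}m_t(i)\,\mathbf 1\{m_t(i)>\epsilon\}.
\]
Let $Y_t$ be the compound Poisson process with rate $2$ and jumps $-\log U^*$, where $U^*$ has the law $\mathrm{Beta}(\frac32,\frac12)$. Beta integrals give
\[
\E Y_t=(4\log2-2)t,\qquad \E e^{-Y_t}=e^{-t/2},\qquad e^{t/2}\,\E\big[Y_te^{-Y_t}\big]=\big(3\log2-\tfrac74\big)t .
\]

\begin{lemma}\label{tracer}
For $1\le M\le n$ and $\epsilon>0$,
\begin{align*}
P_M(t,\epsilon)&\ge\frac Mn\,\PP\Big(Y_t<\log\frac1\epsilon\Big),\\
P_n(t,\epsilon)&\le\PP\Big(Y_t<\log\frac2\epsilon\Big)+\frac{4t}{(n-1)\epsilon}.
\end{align*}
\end{lemma}

\begin{proof}
Place a tracer on particle $1$. When its carrier collides, the tracer goes to each of the two outgoing particles with probability equal to that particle's share, $U$ or $1-U$. Given the collisions, its position $i_t$ has the law $m_t$. So $P_M(t,\epsilon)=\PP(i_t\le M,\ m_t(i_t)>\epsilon)$.

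The carrier collides at rate $2$. The share chosen by the tracer has the law of $U^*$. Independently of this share, the tracer stays with probability $\frac12$, and otherwise moves to a uniformly chosen other particle. The product of the chosen shares is therefore $e^{-Y_t}$. Given $Y$, the law of $i_t$ is a mixture of the point mass at $1$ and the uniform law, so $\PP(i_t\le M\,|\,Y)\ge M/n$.

Finally,
\[
e^{-Y_t}\le m_t(i_t)\le e^{-Y_t}+B_t,
\]
where $B_t$ is the sum of the incoming energies of the carrier's collision partners. The total energy is one, so $\E B_t\le2t/(n-1)$. Both bounds follow.
\end{proof}

\begin{lemma}\label{lower}
Let $0<\alpha\le\frac12$ and $\epsilon=8\log n/(\alpha^2n)$. Then, for $1\le M<n$,
\[
C_{M,n}(t)\ge(1-\alpha)^2P_M(t,\epsilon)-\frac{2M}{\alpha^2n^3}.
\]
The same bound, with $M=n$, holds for $C_n(t)$.
\end{lemma}

\begin{proof}
Let $F_0$ be the law of $(\varrho,0,\dots,0)+\mathsf g$. Here $\mathsf g$ is a standard Gaussian vector, and $\varrho\geq0$ is independent of it, with $\varrho^2/\alpha$ distributed as $\chi^2_n$. This $F_0$ has the form \eqref{init}. By convexity,
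\[
H(F_0|F_\infty)\le S(f_0)\le\tfrac12\E\varrho^2=\alpha n/2 .
\]
By the choice of $\varrho$, the equilibrium $F_\infty$ is exactly the centered Gaussian with covariance $(1+\alpha)I$.

Let $\phi(y)=\frac{1-\alpha}2(y^2-8\log n)_+$. For a centered Gaussian $y$ of variance $1+\alpha$,
\[
\E e^{\phi(y)}\le1+n^{-2}\,\E e^{(1-\alpha)y^2/2}=1+\frac1{\alpha n^2}.
\]
Since $\mathsf g$ is rotation invariant, given the collisions the velocity $z_i$ at time $t$ has second moment $1+\alpha n\,m_t(i)$. By Jensen's inequality,
\begin{align*}
\E\phi(z_i)&\ge\frac{1-\alpha}2\,\E\big(\alpha n\,m_t(i)-8\log n\big)_+\\
&\ge\frac{\alpha n}2(1-\alpha)^2\,\E\big[m_t(i)\mathbf 1\{m_t(i)>\epsilon\}\big].
\end{align*}
The variational formula for the entropy, with the test function $\sum_{i\le M}\phi(z_i)$, now yields
\[
H(f_t|f_\infty)\ge\frac{\alpha n}2(1-\alpha)^2P_M(t,\epsilon)-\frac M{\alpha n^2}.
\]
For $M=n$ the left side is $H(F_t|F_\infty)$. We divide by $\alpha n/2$.
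\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Take $\alpha=\frac12$, $t=t_n$ and $y=\log(1/\epsilon)=\log(n/(32\log n))$. Let $\widetilde\PP$ have density $e^{t/2-Y_t}$ with respect to $\PP$. Under $\widetilde\PP$, the variable $Y_t$ is again compound Poisson. Its mean is $\log n=y+O(\log t)$, its variance is proportional to $t$, and its jumps have all moments. By the Berry--Esseen theorem, there is a constant $L$ such that $\widetilde\PP(y-L<Y_t<y)\ge t^{-1/2}$ for large $n$. Hence
\[
\PP(Y_t<y)\ge e^{-t/2}e^{y-L}t^{-1/2}\ge c''n\,t^{-3/2}e^{-t/2}.
\]
Since $ne^{-t_n/2}\ge n^{-1}$, the error term in Lemma \ref{lower} is negligible. Lemmas \ref{tracer} and \ref{lower} give the claim.

(b) Suppose $s<1$. For each fixed $\alpha$, the law of large numbers gives $\PP(Y_t<\log(1/\epsilon))\to1$. We apply Lemmas \ref{tracer} and \ref{lower}, and then let $\alpha\to0$.

Suppose $s>1$. From $\E U^2=\frac38$ one computes that, for a row vector $y$ with sum zero,
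\begin{equation}\label{l2}
\E|yK_t|_2^2=e^{-t(n+2)/(2n-2)}|y|_2^2\le e^{-t/2}|y|_2^2 .
\end{equation}
Write $t=t'+t''$ with $t''=\sqrt{\log n}$, and let now $\epsilon=(\log n)^2/n$. Write $K_t=K_{t'}K'$, where $K'$ is an independent copy of $K_{t''}$.

Split $m_{t'}=m^++m^-$, where $m^+$ consists of the entries larger than $\epsilon$, and let $p=|m^+|_1$. With $\mathbf u=(1/n,\dots,1/n)$,
\[
m_{t'}-\mathbf u=\big(m^+-p\,\mathbf u\big)+\big(m^--(1-p)\mathbf u\big).
\]
The first term has $\ell^1$ norm at most $2p$. The second has sum zero and squared $\ell^2$ norm at most $\epsilon$. Since $K'$ contracts the $\ell^1$ norm, \eqref{l2} gives
\[
\E|m_t-\mathbf uK'|_1\le2P_n(t',\epsilon)+\sqrt{n\epsilon}\,e^{-t''/4}.
\]
This tends to zero, by Lemma \ref{tracer} and the law of large numbers. The same bound holds for the second row of $K_t$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we get $\Theta(t)\le\Xi(t)\to0$.

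This holds for every $s>1$. Also $ne^{-\nu t}\to0$, because $4\log2-2<1$. Proposition \ref{reduction} now gives both remaining limits.
\end{proof}

\begin{remark}\label{noR}\rm
The proof of Lemma \ref{lower} works for uniform angles and arbitrary rates $c_{ij}$. Take $M=1$, $\mu=1$, $\lambda_R=0$ and $t=N$. Consider the event that the first collision gives at least half of the energy to some particle $j$, that the next collision of $j$ is the last collision before time $t$, and that it leaves particle $1$ with at least half of the energy of the pair. This event has probability at least a constant times $1/N$, and on it $m_t(1)\ge\frac14$. So $H(f_t|f_\infty)/S(f_0)$ is at least of order $1/N$ at time $t=N$. This excludes \eqref{main3} for any $c>0$ independent of $N$.
\end{remark}

\section{\bf Boltzmann--Kac collisions}\label{sec:3d}

Now let $z_i\in\R^3$. For a pair $i,j$, put $u=(z_i-z_j)/2$ and $k=u/|u|$. For $0<\theta\le\pi$, let $R_{ij}^\theta F(z)=\langle F(z')\rangle$, where
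\[
z_i'=\frac{z_i+z_j}2+|u|\omega,\qquad z_j'=\frac{z_i+z_j}2-|u|\omega,
\]
and $\langle\cdot\rangle$ is the uniform average over the unit vectors $\omega$ with $\omega\cdot k=\cos\theta$. In \eqref{model} we replace $R_{ij}-I$ by $\int(R^\theta_{ij}-I)\,b(\mathrm d\theta)$, where $b$ is any positive measure with
\[
\tau:=\int\sin^2(\theta/2)\,b(\mathrm d\theta)<\infty .
\]
True Maxwellian molecules correspond to a density of order $\theta^{-3/2}$ near $0$.

In the variable $u$, the operator $R_{ij}^\theta$ multiplies the spherical harmonics of degree $l$ by the Legendre polynomial $P_l(\cos\theta)$. So it preserves the polynomials of any given maximal degree, and on them it equals $I+O(\theta^2)$. Polynomials are dense in $L^1(\Gamma)$. Hence the evolutions with $b$ restricted to $\{\theta>\varepsilon\}$ converge strongly in $L^1$ as $\varepsilon\to0$. This defines the evolution when $b$ has infinite mass.

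\begin{theorem}\label{maxwell}
For every such $b$, all $M,N\ge1$ and all $\lambda_S,\lambda_R,\mu\ge0$, the initial condition \eqref{init} gives
\[
S(f_t)\le\Big[\frac M{N+M}+\frac N{N+M}\,e^{-t\mu\tau(N+M)/N}\Big]S(f_0).
\]
\end{theorem}

The kernel treated in \cite{BGLR} has $\tau=\frac13$. The bracket is again optimal, by the argument after \eqref{old}.

\begin{proof}
By lower semicontinuity of the entropy, we may assume that $b$ is finite. We may also assume that $h=F_0/\Gamma$ is $C^1$, has bounded gradient, and lies between two positive constants. Put $I_i(h)=\int|\nabla_ih|^2h^{-1}\Gamma\dd z$.

The operator $R^\theta_{ij}$ commutes with the radial derivative in $u$ and with rotations of $u$. Using the radial derivative and the infinitesimal rotations $yk^T-ky^T$, $y\in\R^3$, we obtain the formula of Villani \cite{Vil98},
\[
\nabla_uR^\theta_{ij}h(z)=\big\langle P\,\nabla_uh(z')\big\rangle,\qquad P=\cos\theta\,I+k\omega^T-\omega k^T,\qquad \|P\|\le1 .
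\]
With $X=\frac12(\nabla_i+\nabla_j)h$ and $Y=\frac12(\nabla_i-\nabla_j)h$, evaluated at $z'$, this gives $\nabla_iR^\theta_{ij}h=\langle X+PY\rangle$. By Schwarz's inequality,
\[
I_i(R^\theta_{ij}h)\le\int\Big\langle\frac{|X|^2+|Y|^2+2X\cdot PY}{h(z')}\Big\rangle\,\Gamma\dd z .
\]
The joint law of $(z,z')$ in this integral is symmetric. Given $z'$, the mean of $k$ is therefore $\omega\cos\theta$, and the mean of $P$ is $\cos\theta\,I$. Hence
\[
I_i(R^\theta_{ij}h)\le\cos^2(\theta/2)\,I_i(h)+\sin^2(\theta/2)\,I_j(h).
\]
The same holds with $i$ and $j$ exchanged, and $I_l(R^\theta_{ij}h)\le I_l(h)$ for $l\ne i,j$.

As in \eqref{drift}, it follows that $I_\sy+I_\re$ is nonincreasing along the evolution, and that
\[
\dot I_\sy\le\frac{\mu\tau}N\big(MI_\re-NI_\sy\big).
\]
Initially $I_\re=0$. So $I_\sy$ at time $t$ is at most the asserted bracket times its initial value. By convexity, $I_\sy$ bounds the information of $f_t$ relative to $\Gamma$.

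We conclude as in \cite{BHL}. The Ornstein--Uhlenbeck semigroup commutes with taking the marginal, and it preserves the form \eqref{init}. It also commutes with $R^\theta_{ij}$, by the description in terms of spherical harmonics. The entropy is the integral of the information along this semigroup, so the same inequality holds for the entropy.
\end{proof}

\appendix
\section{\bf Proof of Lemma \ref{circle}}

The functional $J$ is convex and translation invariant. So if $\rho\ge\varepsilon\chi$ for a probability density $\chi$, then
\[
J(\rho*h)\le\varepsilon J(\chi*h)+(1-\varepsilon)J(h).
\]
Taking $\chi$ constant settles the case $\min\rho>0$. In general, since $\rho$ is continuous, we can choose $\chi=\varphi^2$, where $\varphi$ is smooth, positive on an open arc and zero elsewhere. It suffices to prove the lemma for $\chi$.

Suppose it fails. Then there are smooth, positive, nonconstant $h_m$ of mean one with $J(\chi*h_m)/J(h_m)\to1$. By Schwarz's inequality,
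\begin{equation}\label{dom}
\frac{\big((\chi*h_m)'\big)^2}{\chi*h_m}\le4\,(\varphi')^2*h_m .
\end{equation}
So $J(\chi*h_m)$ is bounded, and hence so is $J(h_m)=4\int((\sqrt{h_m})')^2$. Along a subsequence, $\sqrt{h_m}$ converges uniformly, and weakly in $H^1$, to a function $g\ge0$.

If $g$ is constant, then $h_m\to1$ uniformly. By Parseval's identity, the limit of $J(\chi*h_m)/J(h_m)$ is then at most $\sup_{l\ne0}|\int\chi e^{il\theta}\dd\theta|^2<1$. This is a contradiction.

So $g$ is not constant. At points where $\chi*g^2=0$, the right side of \eqref{dom} tends to zero. At all other points the left side converges. Dominated convergence and weak lower semicontinuity give
\[
4\int_{\{\chi*g^2>0\}}\frac{(\chi*(gg'))^2}{\chi*g^2}=\lim J(\chi*h_m)\ge\liminf J(h_m)\ge4\int g'^2 .
\]
On the other hand, $(\chi*(gg'))^2\le(\chi*g^2)(\chi*g'^2)$ by Schwarz's inequality, and $\int\chi*g'^2=\int g'^2$. So equality must hold almost everywhere.

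It follows that, for almost every $y$, the function $g$ has the form $Ae^{\gamma x}$ with $A\ge0$ on the arc $\{x:\chi(y-x)>0\}$. These arcs overlap and cover the circle. Since $g$ is periodic, it is constant, which is again a contradiction. \qed

\end{document}
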